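\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\dd}{\mathbf d}
\newcommand{\DD}{\mathbf D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}

\numberwithin{equation}{section}

\begin{document}

\title[The Number of Sturdy Integers]
{An Inverse Theorem for Entropy in Groups of Odd Order,
and the Number of Sturdy Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer is sturdy, in the sense of Stolarsky, if none of its
positive multiples has a smaller binary digit sum. Schmidt showed that
the sturdy integers have density zero. We determine their growth
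exponent: there are $N^{(\log_2 3)/3+o(1)}$ of them up to~$N$. The proof
uses a version of Marton's conjecture in which invariance under
multiplication by~$2$ replaces bounded torsion. We also find the large
deviation exponent of the least digit sum of a multiple of~$n$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sto}, Stolarsky compares the binary digit sum $s(n)$ of a
positive integer with the digit sums of its multiples. Put
\[
W(n)=\min_{k\ge1}s(kn).
\]
He calls $n$ \emph{sturdy} if $W(n)=s(n)$, and \emph{flimsy} otherwise.
For example, $7$ is sturdy, whereas $13$ is flimsy since $s(65)<s(13)$.
We are concerned with the problem of estimating the number $S(N)$ of
sturdy integers up to~$N$.

Schmidt \cite{Schmidt} proved a joint central limit theorem for the digit
sums of finitely many fixed odd multiples of~$n$, which was refined by
Schmid \cite{Schmid}. It implies $S(N)=o(N)$. Answering a question of
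Schmidt, Dartyge, Luca and St\u anic\u a \cite{DLS} showed that, for each
fixed~$K$, even the integers with $s(n)\le KW(n)$ have density zero. In
the other direction, there are explicit families giving
$S(N)\gg N^{1/2}$; see \cite{CLMSW}, which also contains algorithms and
numerical counts. To our knowledge, no upper bound of the form
$N^{1-c}$ with $c>0$ has been available. The function $W$ has also been
studied on the primes \cite{Els} and on average \cite{ILM}.

\medskip
Our aim is to prove that
\begin{equation}\label{eq:main}
S(N)=N^{\vartheta+o(1)},\qquad \vartheta=\tfrac13\log_2 3=0.5283\ldots
\end{equation}
The lower bound is elementary, and all the work goes into the upper
bound. For this we need multipliers that depend on~$n$, and we find them
by describing the residues modulo~$n$ of integers with few non-zero
digits. These residues form an approximate group that is invariant under
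multiplication by~$2$. Theorem~\ref{th:inv} in Section~\ref{sec:inv}
shows that such a set is close to a subgroup. This is an analogue of the
theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}, whose
constant depends on the torsion and is therefore of no use in $\Z/n\Z$.

In Section~\ref{sec:mult} we deduce that a large value of $W(n)$ forces
$n$ to have a large divisor from a very thin set
(Theorem~\ref{th:div}). Section~\ref{sec:count} contains the proof of
\eqref{eq:main} (Theorem~\ref{th:main}), the large deviation exponent
of~$W$, and a power saving in the theorem of Dartyge, Luca and
St\u anic\u a (Corollary~\ref{cor}).

All logarithms and entropies are to base~$2$, and $\|x\|$ is the distance
from $x$ to the nearest integer.

\section{An inverse theorem for entropy}\label{sec:inv}

Let $G$ be a finite abelian group of odd order, and let $\Gamma$ be the
group of automorphisms generated by $x\mapsto2x$ and $x\mapsto-x$. We
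write $H$ for entropy and $I$ for mutual information. For $G$-valued
random variables $X,Y$, taken to be independent, let
\[
\dd[X;Y]=H(X-Y)-\tfrac12H(X)-\tfrac12H(Y),\qquad
\DD[X;Y]=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\dd[X;\gamma Y].
\]
A subgroup is identified with the uniform distribution on it.

\begin{theo}\label{th:inv}
There is an absolute constant $C$ such that, for every $G$-valued random
variable $X_0$, some subgroup $U$ of $G$ satisfies
$\dd[X_0;U]\le C\,\DD[X_0;X_0]$.
\end{theo}

We use the following facts, which hold in any abelian group; see
\cite{Tao} and \cite[Section~4 and Appendix~A]{GGMT1}. The function $\dd$
is symmetric, satisfies the triangle inequality, and is at least
$\frac12|H(X)-H(Y)|$. By averaging, $\DD$ has the same properties. If
$\dd[X;X]=0$, then $X$ is uniform on a coset of a subgroup. For
independent $X,Y,Z$,
\begin{equation}\label{eq:KV}
H(X+Y+Z)-H(X+Y)\le H(Y+Z)-H(Y).
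\end{equation}
For independent $X_1,X_2,X_1',X_2'$, with $S=X_1+X_2$ and
$S'=X_1'+X_2'$, we have the fibring inequality
\begin{equation}\label{eq:fib}
\dd[S;S']+\E\dd[(X_1|S);(X_1'|S')]\le\dd[X_1;X_1']+\dd[X_2;X_2'].
\end{equation}
Here $(X_1|S)$ is the conditional distribution, and $\E$ averages over
the values of $S$ and~$S'$. Finally, for arbitrarily dependent $A,B$ and
$Z=A+B$, the entropic Balog--Szemer\'edi--Gowers lemma states that
\begin{equation}\label{eq:BSG}
\E_z\dd[(A|Z=z);(B|Z=z)]\le I(A:B)+I(A:Z)+I(B:Z).
\end{equation}
The right-hand side equals $3I(A:B)+2H(Z)-H(A)-H(B)$, which is the form
given in \cite{GGMT1}.

As in \cite{GGMT1}, we shall minimize a penalized distance and show that
the minimizer has distance zero. Two lemmas supply a competitor. The
first passes from $\dd$ to~$\DD$. It is an entropic relative of results
on almost invariant subgroups, such as \cite{BL}.

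\begin{lemma}\label{lem:sym}
Let $\rho,\delta>0$, and suppose that $\DD[X;Y]\le\rho$ and
$\dd[Y;Y]\le\delta$. Then there is a $Z$ with $\DD[X;Z]\le4\rho$ and
$\DD[Z;Z]\ll\sqrt{\rho\delta}$.
\end{lemma}

\begin{proof}
We first show that, for independent $Z_1,Z_2$ and $S=Z_1+Z_2$,
\begin{equation}\label{eq:sub}
\DD[X;S]+\E\DD[X;(Z_1|S)]\le\DD[X;Z_1]+\DD[X;Z_2]+2\dd[Z_2;Z_2].
\end{equation}
Let $\tilde X$ and $Z_3$ be further independent variables with the laws
of $\gamma X$ and~$Z_2$. Then
\[
H(\tilde X+Z_1|S)=H(\tilde X+Z_1)+H(\tilde X-Z_2)-H(S)-J,
\]
where $J=I(\tilde X+Z_1:\tilde X-Z_2)$. Data processing and two
applications of \eqref{eq:KV} give
\begin{align*}
J\ge I(\tilde X+Z_1-Z_3:\tilde X-Z_2)&\ge H(\tilde X+Z_1-Z_3)-H(S-Z_3)\\
&\ge H(\tilde X+S)-H(S)-2\dd[Z_2;Z_2].
\end{align*}
Now \eqref{eq:sub} follows on averaging over $\gamma$, since
$-1\in\Gamma$ and $H(S)+H(Z_1|S)=H(Z_1)+H(Z_2)$.

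Put $\psi(x)=\frac14\sqrt{x^2+\rho^2}$, and choose a pair of
distributions $(Z,Z')$ minimizing
\[
\Phi(Z,Z')=\DD[X;Z]-\psi\big(H(Z)-H(X)\big)+\frac\rho\delta\,\dd[Z;Z'].
\]
Write $h=H(Z)-H(X)$. We have $\psi(h)\le\frac12\DD[X;Z]+\frac\rho4$ and
$\Phi(Y,Y)\le\frac74\rho$. Hence
\[
\DD[X;Z]\le4\rho,\qquad |h|\le8\rho,\qquad
\dd[Z;Z]\le2\dd[Z;Z']\le4\delta.
\]
Fix $\gamma\in\Gamma$ and let $t=\dd[Z;-\gamma Z]$, so that
$t\le2\DD[X;Z]\le8\rho$. Take independent $Z_1,Z_2,Z_1',Z_2'$ with the
laws of $Z,\gamma Z,Z',\gamma Z'$, and put $S=Z_1+Z_2$, $S'=Z_1'+Z_2'$.
Then $H(S)=H(Z)+t$ and $H(Z_1|S)=H(Z)-t$. By minimality,
\[
2\Phi(Z,Z')\le\Phi(S,S')+\E\Phi\big((Z_1|S),(Z_1'|S')\big).
\]
Using \eqref{eq:fib}, \eqref{eq:sub} and Jensen's inequality, we obtain
\[
\psi(h+t)+\psi(h-t)-2\psi(h)\le8\delta.
\]
Since $\psi''\gg1/\rho$ on $[-16\rho,16\rho]$, it follows that
$t^2\ll\rho\delta$ for every~$\gamma$.
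\end{proof}

The second lemma makes $\dd$ small. It uses the known principle that
conditioning on a random number of observations reduces correlations;
see, for example, \cite{Mon}.

\begin{lemma}\label{lem:forms}
Let $w\ge100$ be an integer, and let $\Delta>0$. Suppose that
$H(T)\le H(X)+\Delta$ whenever $T$ is a sum of at most $w^6$ arbitrarily
dependent variables, each having the law of $\gamma X$ for some
$\gamma\in\Gamma$. Then there is a $Y$ with $\DD[X;Y]\le40\Delta$ and
$\dd[Y;Y]\le2000\Delta/w$.
\end{lemma}

\begin{proof}
Write $H_0=H(X)$ and $K=w^2$, and let $X_1,\dots,X_{w^4}$ be independent
copies of~$X$. A \emph{form of level $k$}, for $0\le k\le w$, is a sum
$T=\sum c_iX_i$ whose coefficients are drawn independently from the
binomial distribution with parameters $(2^k,\frac12)$. Entropies are
always computed with the coefficients fixed. Each coefficient is a sum
of at most $w$ powers of~$2$. Thus, for a further independent copy~$X$,
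\begin{equation}\label{eq:up}
H(T)\le H(T+\gamma X)\le H_0+\Delta\qquad(\gamma\in\Gamma).
\end{equation}
Draw forms $T_1,\dots,T_{K+1}$ independently, with levels uniform in
$\{0,\dots,w-1\}$, and put $V_j=(T_1,\dots,T_j)$.

With probability at least $0.99$, the coefficient matrix of $V_K$ has
rank $K$ modulo every prime. Indeed, a coefficient lies in a given class
modulo~$p$ with probability at most~$\frac12$, so the rank modulo $p$ is
less than $K$ with probability at most $K2^{K-w^4}$. All minors are at
most $2^{2w^3}$ in absolute value, so it suffices to sum over the primes
up to this bound.

On this event, $H(V_K)\ge KH_0$. To see this, take a chain
$G=G_0\supset G_1\supset\dots\supset\{0\}$ with prime indices. For each
$i$, select a $K\times K$ minor that is invertible modulo $[G_i:G_{i+1}]$.
Condition on all $X_j\bmod G_i$ and on the variables outside this minor.
This gives
\[
H(V_K\bmod G_{i+1}\,|\,V_K\bmod G_i)\ge
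K\,H(X\bmod G_{i+1}\,|\,X\bmod G_i),
\]
and we sum over~$i$. By the chain rule and \eqref{eq:up}, at most $K/11$
indices $0\le j<K$ then satisfy $H(T_{j+1}|V_j)<H_0-10\Delta$.

Now choose $0\le j<K$ and $0\le k<w$ uniformly and independently, and put
$V=V_j$. Draw two new forms $A,B$ of level~$k$ independently. Then
$Z=A+B$ is a form of level $k+1$. With probability at least
$1-2(\frac1{11}+\frac1{100})>\frac34$, we have
\begin{equation}\label{eq:low}
H(A|V),\ H(B|V)\ge H_0-10\Delta.
\end{equation}
Let $H^*(\,\cdot\,|\,\cdot\,)=\max\{H(\,\cdot\,|\,\cdot\,),H_0-20\Delta\}$.
The following quantities are non-negative:
\begin{align*}
q_1&=H^*(A|V)-H^*(A|V,B),& q_2&=H^*(B|V)-H^*(B|V,A),\\
q_3&=H^*(Z|V)-H^*(A|V,B),& q_4&=H^*(Z|V)-H^*(B|V,A).
\end{align*}
Put $a_j=\E H^*(T_{j+1}|V_j)$. Then $a_j-a_{j+1}$ is the expectation of
the non-negative quantity $H^*(T_{j+2}|V_j)-H^*(T_{j+2}|V_j,T_{j+1})$.
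The levels of $T_{j+1}$ and $T_{j+2}$ agree with probability $1/w$, so
\[
\E q_1=\E q_2\le\frac wK(a_0-a_K)\le\frac{21\Delta}w.
\]
Telescoping over $k$ gives $\E\big(H^*(Z|V)-H^*(A|V)\big)\le21\Delta/w$.
Hence $\E\sum q_i\le126\Delta/w$, and we can fix $j$ and all coefficients
so that \eqref{eq:low} holds and $\sum q_i\le252\Delta/w<10\Delta$.

For this choice, every entropy occurring in the $q_i$ exceeds
$H_0-20\Delta$. Therefore $q_1=I(A:B|V)$, $q_3=I(B:Z|V)$ and
$q_4=I(A:Z|V)$. Consider the random distribution $Y=(A|V,Z)$. By
\eqref{eq:BSG} and the triangle inequality, $\E\dd[Y;Y]\le504\Delta/w$.
Moreover, $\E H(Y)=H(A|V)-q_4\ge H_0-20\Delta$, so \eqref{eq:up} gives
$\E\DD[X;Y]\le11\Delta$. Markov's inequality provides the required~$Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inv}]
Let $w$ be a large absolute constant which is a power of~$2$, and put
$m=w^6$ and $\eta=1/(3m^4)$. Choose $(X,X')$ minimizing
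$\DD[X;X']+\eta\DD[X_0;X]$, and write $\sigma=\DD[X;X']$. Then
\begin{equation}\label{eq:min}
\DD[Y;Y']\ge\sigma-\eta\DD[X;Y]\qquad\text{for all }Y,Y'.
\end{equation}
It suffices to prove that $\sigma=0$. For then $X$ is uniform on a coset
of a subgroup~$U$, which is automatically $\Gamma$-invariant, and
comparison with $(X_0,X_0)$ gives
$\eta\,\dd[X_0;U]\le(1+\eta)\DD[X_0;X_0]$.

Suppose that $\sigma>0$. Let $S_N=\gamma_1X_1+\dots+\gamma_NX_N$, where
the $X_i$ are independent copies of $X$ and the $\gamma_i$ are independent
and uniform in~$\Gamma$. Define $S_N'$ likewise and independently
from~$X'$. We compute entropies with the $\gamma_i$ fixed and average
afterwards. Set
\[
f(N)=\E H(S_N),\qquad \sigma_N=\E\dd[S_N;S_N'].
\]
By \eqref{eq:KV}, the increments of $f$ are non-increasing. They are
non-negative, and the first equals $\DD[X;X]\le2\sigma$.

For $F=(S_N|S_{2N})$ and $F'=(S'_N|S'_{2N})$ we have
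\[
\E\DD[X;F]\le f(N+1)-f(N)+\tfrac12\big(f(2N)-f(1)\big)\le3N\sigma.
\]
The random distribution $F'$ is independent of $F$ and has a
$\Gamma$-invariant law, so $\E\dd[F;F']=\E\DD[F;F']$. Thus \eqref{eq:fib}
and \eqref{eq:min} give
$\sigma_{2N}-\sigma\le2(\sigma_N-\sigma)+3\eta N\sigma$. By induction,
$\sigma_N\le(1+3\eta N^2)\sigma\le2\sigma$ for powers of two $N\le m^2$.
The triangle inequality gives $f(2N)-f(N)\le2\sigma_N$, and consequently
\begin{equation}\label{eq:log}
f(m^2)\le H(X)+48\sigma\log w.
\end{equation}

Next, let $T=Y_1+\dots+Y_k$ with $k\le m$, where the $Y_i$ may be
dependent and each has the law of some $\gamma X$. Take independent
copies $R_1,\dots,R_k$ of $S_m$, each with its own random coefficients,
and let $R$ be their sum. By data processing,
\begin{align*}
H(T+R)-H(R)&\le I\big((Y_i)_i:(Y_i+R_i)_i\big)\\
&\le\sum_i\big(H(Y_i+R_i)-H(R_i)\big).
\end{align*}
By $\Gamma$-invariance, each summand has expectation $f(m+1)-f(m)$.
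Concavity and \eqref{eq:log} now yield
\[
H(T)\le f(m^2)+f(m+1)-f(1)\le H(X)+\Delta,\qquad\Delta=96\sigma\log w.
\]
Lemmas~\ref{lem:forms} and~\ref{lem:sym} produce a $Z$ with
$\DD[X;Z]\le160\Delta$ and $\DD[Z;Z]\ll\Delta/\sqrt w$. By
\eqref{eq:min}, we get $\sigma\ll\sigma w^{-1/2}\log w$, which is false
for large~$w$.
\end{proof}

\section{Multiples with small digit sum}\label{sec:mult}

The result of this section is the following bound for~$W$.

\begin{theo}\label{th:div}
For every $\ep>0$ and every sufficiently large integer $L$, there is a
set $\cD$ of at most $2^{\ep L}$ odd positive integers such that every
positive integer $n<2^L$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] $n$ has a divisor $d\in\cD$ with $W(n)\le\frac34\log d+\ep L$;
\item[(b)] $n$ has a divisor $2^m-1$ with $W(n)\le m+\ep L$.
\end{enumerate}
\end{theo}

Let $\cB_n(w)$ be the set of residues modulo $n$ of positive integers $x$
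with $s(x)\le w$. Since $s$ is subadditive,
$\cB_n(w)+\cB_n(w')\subseteq\cB_n(w+w')$. We need four lemmas. The first
adapts Marton's proof of the blowing-up lemma \cite{Mar} to addition
with carries.

\begin{lemma}\label{lem:cover}
If $\cT\subseteq\Z/n\Z$ and $|\cT|\ge2^{-J}n$, then
$\cT+\cT+\cB_n(w)=\Z/n\Z$ for some $w\ll\sqrt{(J+1)\log 2n}$.
\end{lemma}

\begin{proof}
Let $m=\lceil\log n\rceil$. Start with a uniform element of
$\cT\subseteq[0,n)$, viewed modulo~$2^m$, and treat its digits
$j=0,\dots,m-1$ in turn. Let $p_j$ be the conditional probability that
the current digit $j$ is~$1$, given the lower digits. When this digit has
its more likely value, add $2^j$ with the probability that makes the
digit conditionally fair. An addition takes place with probability
$\E|p_j-\frac12|$.

Given the digits up to $j$, the decision is independent of the higher
digits and acts on them by a bijection. Hence their conditional entropy
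does not decrease, and the total entropy grows by at least
$\E(p_j-\frac12)^2$. The total growth is at most $J+1$, so the expected
number of additions is at most $\sqrt{m(J+1)}$.

Performed in $\Z$, these additions produce an integer in $[0,2^{m+1})$
that is uniform modulo~$2^m$. Adding $2^m$ when necessary makes it
uniform on $[2^m,2^{m+1})$. By Markov's inequality, all but at most
$2^m/4<n/2$ integers of this interval are reached with at most
$w'=4+4\sqrt{m(J+1)}$ additions. Thus $\cT+\cB_n(w')$ contains more than
half of $\Z/n\Z$, and its sum with itself is the whole group.
\end{proof}

For the rest of this section, $L$ tends to infinity along a sequence,
and $n=n(L)<2^L$ is odd. All quantities may depend on~$L$, and we pass to
subsequences freely.

\begin{lemma}\label{lem:d}
Along a subsequence, $n$ has a divisor $d$ with the following properties.
\begin{enumerate}
\item[(i)] For every $w=o(L)$, we have $|\cB_d(w)|\le2^{o(L)}$.
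\item[(ii)] For every positive integer $h=2^{o(L)}$, there is a $w=o(L)$
such that each residue modulo $hn$ is of the form $x+R$ with $x\ge1$,
$s(x)\le w$ and $0\le R<2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L^{-1}\log|\cB_n(L/k)|$ converges for each positive
integer~$k$. Let $\varphi$ be the infimum of these limits. Then
$|\cB_n(w)|\le2^{\varphi L+o(L)}$ for all $w=o(L)$, and a diagonal
argument gives a $w_0=o(L)$ with $|\cB_n(w_0)|=2^{\varphi L+o(L)}$.

Let $X$ be uniform on $\cB_n(w_0)$. Then $2X$ has the same law as $X$,
and
\[
\tfrac12\dd[X;X]\le\dd[X;-X]\le\log|\cB_n(2w_0)|-\log|\cB_n(w_0)|=o(L).
\]
Theorem~\ref{th:inv} gives a subgroup $U=d\Z/n\Z$, where $d\mid n$, with
$\dd[X;U]=o(L)$. Hence $|U|=2^{\varphi L+o(L)}$ and $H(X\bmod d)=o(L)$.
Some coset of $U$ therefore meets $\cB_n(w_0)$ in a set $\cA$ of size
$2^{\varphi L+o(L)}$.

Assertion (i) follows from $|\cA|\,|\cB_d(w)|\le|\cB_n(w_0+w)|$. For
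(ii), represent the elements of $\cA$ by positive integers of digit sum
at most~$w_0$. Then $\cA+\{0,\dots,d-1\}$ occupies $|\cA|d=2^{-o(L)}hn$
classes modulo~$hn$, and Lemma~\ref{lem:cover} applies.
\end{proof}

We keep this divisor and write $\ell=\log d$. Assertion (ii) already
gives $W(n)\le\ell+o(L)$. To do better, we force many digits of $R$ to
behave randomly.

Fix a small $\kappa>0$ and put $t=\lfloor\kappa L\rfloor$. Call a
position $i$ \emph{free} for a random integer $F$ if $F/2^i$ lies in each
arc of $\mathbb R/\Z$ of length $2^{-t}$ with probability $O(2^{-t})$.
A sufficient condition is that, for some $u$ uniform on
$\{0,\dots,K-1\}$ and some real~$\theta$,
\begin{equation}\label{eq:free}
\frac F{2^i}\equiv u\theta+O(2^{-t})\pmod1,\qquad
\|k\theta\|\ge\frac1K\quad(1\le k<2^t).
\end{equation}
Indeed, Dirichlet's theorem gives a reduced fraction $p/q$ with $q\le K$
and $|\theta-p/q|<1/(qK)$, and \eqref{eq:free} forces $q\ge2^t$. Since
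$u\theta$ is within $1/q$ of $up/q$, an arc of length $2^{-t}$ contains
$u\theta$ for at most $(K/q+1)(q2^{-t}+3)\le8K2^{-t}$ values of~$u$.

\begin{lemma}\label{lem:free}
Let $p\ge0$ be an integer, and let $c\ge0$ and $F$ be random integers
with $d\mid c+2^pF$ and $|F|\le2^{o(L)}d$. Suppose that $[t,\ell]$
contains $f$ free positions for $F$ which form at most three intervals.
Then
\[
W(n)\le\E s(c)+\ell-\tfrac12f+O(\kappa L)+o(L).
\]
\end{lemma}

\begin{proof}
For each outcome, use Lemma~\ref{lem:d}(ii) with $h=1$ to choose $x,R$
such that $c+2^p(x+R)$ is a multiple of~$n$. This multiple is positive,
so $W(n)\le\E s(c)+\E s(R)+o(L)$. Also $R-F\equiv-x\pmod d$. By
Lemma~\ref{lem:d}(i), the difference $R-F$ lies in a fixed set of
$2^{o(L)}$ integers.

Let $r$ belong to this set, let $i$ be free, and fix $\eta>0$. The
digits of $(F+r)\bmod2^i$ in positions $i-t,\dots,i-1$ form any given
word with probability $O(2^{-t})$. Hence they include more than
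$(\frac12+\eta)t$ ones with probability $O(\exp(-2\eta^2t))$. Summed over
all $r$ and $i$, this is still~$o(1)$. So, with probability $1-o(1)$,
there are $f/t-O(1)$ disjoint blocks of $t$ digits of $R$ containing at
most $(\frac12+\eta)t$ ones each. Since $R<2d$ and $\eta$ is arbitrary,
the lemma follows.
\end{proof}

When applying this lemma, we use the fact that $\E s(u)\le j/2+O(\sqrt j)$
if $u$ takes each value in $[0,2^j)$ with probability $O(2^{-j})$, and no
other values.

\begin{lemma}\label{lem:carry}
Let $0\le Q<2^e$, and let $z$ be the sum of an integer of absolute value
less than $2^a$ and at most $w$ terms $\pm2^i$. Cut the positions
$0,\dots,e-1$ into blocks of length $v$, ignoring an incomplete block at
the top. Suppose that the digits of $Q$ are constant on exactly $b$
blocks. Then $Q$ and $(Q+z)\bmod2^e$ differ in $O(v(w+b+1))$ of the
positions $a,\dots,e-1$.
\end{lemma}

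\begin{proof}
Adding the $w$ terms one at a time, we write $z$ as a signed sum of
distinct powers of~$2$, of which at most $w$ have exponent at least~$a$.
Consider two adjacent blocks that contain none of the exponents, with $Q$
non-constant on the lower one. No carry or borrow leaves the lower block,
so the upper block is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:div}]
Put $r=\lfloor\sqrt{\log L}\rfloor$ and
$w_1=\lfloor\ep L/(3\log r)\rfloor$. There are $2^{\ep L/3+o(L)}$ integers
\[
\sum_{0\le i<w_1}2^{ir+j_i},\qquad0\le j_i<r.
\]
Let $\cD$ consist of the odd divisors of their non-zero differences. By
the divisor bound, each difference has at most
$2^{O(rL/\log L)}=2^{o(L)}$ divisors. Hence $|\cD|\le2^{\ep L}$ for
large~$L$.

Since $W(2n)=W(n)$, it is enough to treat odd~$n$. Suppose that there is
a sequence of counterexamples, and choose $d$ by Lemma~\ref{lem:d}. As
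$w_1=o(L)$, part (i) of that lemma shows that two of the above integers
are congruent modulo~$d$. Thus $d\in\cD$. We may assume that
$\ell/L\to\lambda$.

For odd $D\ge1$, put
\[
\gap(D)=\max\{-\log\|D/2^i\|:2\le2^i\le2D\}.
\]
Up to a bounded error, this is the length of the longest run of equal
digits in~$D$. Let $\kappa$ range over the reciprocals of positive
integers, and let $j_\kappa$ be the maximum of $\lceil\gap(hd)\rceil$
over odd $1\le h<2^{\kappa L}$. We may assume that each $j_\kappa/L$
converges, and we denote the infimum of the limits by~$\gamma$.

Take $u$ uniform on $[0,2^{j_\kappa})$, and let
$F=ud\bmod2^{\lceil\ell\rceil}$ and $c=ud-F$. By \eqref{eq:free} with
$\theta=d/2^i$, all positions in $[t,\ell]$ are free. The integer
$c/2^{\lceil\ell\rceil}<2^{j_\kappa}$ takes each value for at most
two~$u$. Applying Lemma~\ref{lem:free} and letting $\kappa\to0$, we
obtain
\begin{equation}\label{eq:first}
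W(n)\le\tfrac12(\ell+\gamma L)+o(L).
\end{equation}
If $\gamma\le\lambda/2$, this gives (a). So assume that
$\gamma>\lambda/2$.

By a diagonal argument, there is an odd $h=2^{o(L)}$ such that $D=hd$
satisfies $\gap(D)=\gamma L+o(L)$. Let the maximum defining $\gap(D)$ be
attained at $i=e$, and write
\[
D=2^eB-A,\qquad |A|=2^e\|D/2^e\|.
\]
Here $A$ is odd, and $B\ge1$ is odd by maximality. Put
$a=\lceil\log|A|\rceil$, $\beta=\log B$ and $g=e-a$. For large $L$,
\[
g=\gamma L+o(L),\qquad \ell=a+\beta+g+o(L),\qquad a+\beta<g.
\]
It suffices to show that either (b) holds or
\begin{equation}\label{eq:second}
W(n)\le\ell-\tfrac12g+o(L),
\end{equation}
since \eqref{eq:second} implies (a). Write $A/B=A_1/B_1$ in lowest terms
with $B_1>0$, and put $M=\max(|A_1|,B_1)$. We may assume that
$L^{-1}\log M\to\mu$.

\medskip
\emph{Case 1: $\mu>0$ and $|A|\ge B$.}
Let $\kappa<\mu$. Take $u$ uniform on $[0,|A|)$, and put
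\[
c=2^gu\bmod|A|,\qquad y=(2^gu-c)/A,\qquad F=2^ayB-u.
\]
Then $c+2^gF=yD$ and $F=2^euB/A+O(2^{a+\beta})$. In particular
$|F|\ll D$. Criterion \eqref{eq:free}, with $K=|A|$, applies in three
ranges:
\begin{itemize}
\item for $t<i<a$, with $\theta=-2^{-i}$;
\item for $a+\beta+t\le i\le e$, with $\theta=2^{e-i}B/A$, whose
denominator is $|A_1|\ge2^t$;
\item for $e+t<i\le e+\beta$, with the same $\theta$, which now satisfies
$1/|A|\le|\theta|\le2^{-t-1}$.
\end{itemize}
So we may take $f=\ell-\beta-O(\kappa L)$ in Lemma~\ref{lem:free}. Since
$c$ is uniform on $[0,|A|)$, we have $\E s(c)\le a/2+o(L)$. Letting
$\kappa\to0$, we get $W(n)\le\frac12(\ell+a+\beta)+o(L)$, which is
\eqref{eq:second}.

\medskip
\emph{Case 2: $\mu>0$ and $|A|<B$.}
Again let $\kappa<\mu$. Take $u$ uniform on $[0,B)$, so that
$u'=(-2^gu)\bmod B$ is uniform as well. Put
\[
y=(2^gu+u')/B,\qquad c=2^{g+e}u,\qquad F=2^eu'-yA.
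\]
Then $c+F=yD$, $|F|\ll D$, and $yA=2^guA/B+O(2^a)=O(2^e)$. Criterion
\eqref{eq:free}, with $K=B$, applies in three ranges:
\begin{itemize}
\item for $a+t\le i\le g$, with $\theta=-2^{g-i}A/B$, whose denominator
is $B_1\ge2^t$;
\item for $g+t<i<e$, with the same $\theta$, which now satisfies
$1/B\le|\theta|\le2^{-t-1}$;
\item for $e+t<i\le e+\beta$, with $u'$ in place of $u$ and
$\theta=2^{e-i}$.
\end{itemize}
Now $f=\ell-a-O(\kappa L)$ and $\E s(c)\le\beta/2+o(L)$, and
\eqref{eq:second} follows as before.

\medskip
\emph{Case 3: $\mu=0$ and $A\ne\pm B$.}
We show that this case cannot occur. The integer
$d_1=2^eB_1-A_1\ge2^{e-1}$ divides $D$ and is coprime to~$B_1$. With
$\rho=(A_1/B_1)^2\ne1$, we have $2^{2e}\equiv\rho\pmod{d_1}$. Choose
integers $v\to\infty$ with $2^v\log M=o(L)$, and put
$w=\lfloor e/(2v)\rfloor=o(L)$. The rational numbers
\begin{equation}\label{eq:rat}
\sum_{0\le i<w}2^{iv}\rho^{k_i},\qquad0\le k_i<2^v,
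\end{equation}
all represent elements of $\cB_{d_1}(w)$.

Let $\nu\ge3$ be the $2$-adic valuation of $\rho-1$. For distinct
$k,k'\in[0,2^v)$, the valuation of $\rho^k-\rho^{k'}$ lies in
$[\nu,\nu+v)$. Considering the least $i$ at which two choices differ, we
see that the numbers \eqref{eq:rat} are distinct. Multiplication by
$B_1^{2^{v+1}}$ turns them into positive integers of size at most
$2^{e/2+o(L)}<d_1$, so they are also distinct modulo~$d_1$. Hence
\[
2^{e/2-o(L)}\le|\cB_{d_1}(w)|\le|\cB_D(w)|\le h\,|\cB_d(w)|.
\]
Since $e\ge g\gg L$, this contradicts Lemma~\ref{lem:d}(i).

\medskip
\emph{Case 4: $A=\pm B$.}
Now $D=B(2^e\mp1)$ divides $hn$, and $a=\beta+O(1)$. Take $w$ from
Lemma~\ref{lem:d}(ii) for this~$h$, and choose $v\to\infty$ with
$vw=o(L)$. Suppose that $x,R$ are as in that lemma and that
\[
x+R\equiv Q\pmod{2^e\mp1},\qquad 0\le Q<2^e.
\]
Modulo $2^e\mp1$, we can replace $x$ by a sum $x'$ of at most $w$ terms
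$\pm2^i$ with $i<e$. Then $R=Q-x'+k(2^e\mp1)$ with $|k|\ll B+w$. We apply
Lemma~\ref{lem:carry} to $R\bmod2^e$, and bound trivially the
$2\beta+o(L)$ digits of $R$ that it does not cover. This gives
\begin{equation}\label{eq:R}
s(R)\le\ell-g+s'(Q)+O(vb)+o(L),
\end{equation}
where $s'(Q)$ counts the ones of $Q$ in positions $a,\dots,e-1$, and $b$
is its number of constant blocks.

If $A=-B$, take $Q=\sum_{0\le iv<e}2^{iv}$, so that $b=0$ and
$s(Q)=o(L)$. Choose $x,R$ with $hn\mid2^eQ+x+R$. Then \eqref{eq:R}
applies and gives $W(n)\le\ell-g+o(L)$.

If $A=B$ and $2^e-1$ does not divide $n$, put
$q=(2^e-1)/\gcd(n,2^e-1)\ge3$. Let $Q=j(2^e-1)/q$, with $j$ uniform on
$\{1,\dots,q-1\}$. The digits of $Q$ are the first $e$ binary digits
of~$j/q$. Each equals $1$ with probability~$\frac12$, and each block is
constant with probability at most $3\cdot2^{-v}$. Thus $\E s'(Q)=g/2$ and
$\E(vb)=o(L)$. Moreover, $Q\equiv yn\pmod{2^e-1}$ for some integer~$y$.
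Choose $x,R$ with $x+R\equiv yn\pmod{hn}$. Then $x+R$ is a positive
multiple of~$n$, and averaging \eqref{eq:R} gives \eqref{eq:second}.

Finally, suppose that $A=B$ and $2^e-1$ divides~$n$. Since
$\ell+g=2e+o(L)$, inequality \eqref{eq:first} says that
$W(n)\le e+o(L)$. This is~(b).
\end{proof}

\section{The number of sturdy integers}\label{sec:count}

We now come to the main result.

\begin{theo}\label{th:main}
Let $\vartheta=\frac13\log_23$. Then
\[
\tfrac13N^{\vartheta}\le S(N)\le N^{\vartheta+o(1)},
\qquad\text{as }N\to\infty.
\]
\end{theo}

Theorem~\ref{th:div} also has the following consequence.

\begin{cor}\label{cor}
For fixed $0<\beta<1$ and $K\ge1$, we have, as $N\to\infty$,
\begin{align*}
\#\{n\le N:W(n)\ge\beta\log_2N\}&=N^{1-\beta+o(1)},\\
\#\{n\le N:s(n)\le KW(n)\}&\le N^{1-1/(5K)+o(1)}.
\end{align*}
\end{cor}

We need one counting lemma for each alternative in Theorem~\ref{th:div}.
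The first assertion of the next lemma is well known.

\begin{lemma}\label{lem:mers}
Every positive multiple of $2^m-1$ has digit sum at least~$m$. The number
of positive multiples $n<2^L$ with $s(n)\le m+\ep L$ is at most
$3^{L/3}\sum_{i\le3\ep L}\binom Li$.
\end{lemma}

\begin{proof}
Sort the ones of $n$ into $m$ columns according to their position
modulo~$m$. As long as some column contains two ones, replace them by a
single one in the cyclically next column. This preserves the residue
modulo $2^m-1$, so the process ends with exactly one entry in every
column. It takes $s(n)-m$ steps, which proves the first assertion.

If $s(n)\le m+\ep L$, then at most $\ep L$ columns were empty at the
start. Hence $n$ differs in at most $3\ep L$ digits from an integer below
$2^L$ with exactly one entry in every column. The number of such integers
is a product of $m$ positive integers with sum~$L$. It is at most
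$3^{L/3}$, because $k\le3^{k/3}$ for all integers $k\ge1$.
\end{proof}

The second lemma combines H\"older's inequality, used as in
Littlewood--Offord problems \cite{Hal}, with the transfer operator method
for digital products (cf.\ \cite{FM}).

\begin{lemma}\label{lem:hold}
Let $d$ be odd, with $2^{\ell-1}\le d<2^\ell$ for an integer~$\ell$. The
number of multiples $0\le n<2^L$ of $d$ with $s(n)\le\frac34\ell+\ep L$
is $O(3^{L/3+\ep L})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
If $L<2\ell$, there are only $O(2^{L/2})$ multiples. Otherwise write
$L=k\ell+v$ with $k\ge2$ and $0\le v<\ell$. Let $z=0.52$ if $k=2$, and
$z=0.44$ if $k\ge3$. Put $f(x)=|1+z\exp(2\pi ix)|$. By orthogonality, the
number in question is at most
\begin{equation}\label{eq:orth}
z^{-3\ell/4-\ep L}\sum_{n<2^L,\ d\mid n}z^{s(n)}\le z^{-3\ell/4-\ep L}\,\Pi,
\end{equation}
where
\[
\Pi=\frac1d\sum_{a\bmod d}\ \prod_{0\le j<L}f(2^ja/d).
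\]

Define
\[
P_2=f^2,\qquad P_3=\tfrac38f^4+\tfrac23f^2,\qquad
P_r=(1+z)^{r-3}P_3\quad(r>3).
\]
Then $f^r\le P_r$, and each $P_r$ has the form
$c_0+2c_1\cos2\pi x+2c_2\cos4\pi x$. The operator that sends $\phi$ to
$x\mapsto\frac12\sum_{2y=x}P_r(y)\phi(y)$, for functions on
$\mathbb R/\Z$, acts on the span of $1$ and $2\cos2\pi x$ by the matrix
\[
M_r=\begin{pmatrix}c_0&2c_1\\c_2&c_1\end{pmatrix}.
\]
Its eigenvalues are distinct, and its spectral radius is
\[
\rho_r=\tfrac12\Big(c_0+c_1+\sqrt{(c_0-c_1)^2+8c_1c_2}\Big).
\]
The entries of $M_r^j$ are $O(\rho_r^j)$. This holds uniformly in $r$,
since $M_r$ is a scalar multiple of $M_3$ for $r>3$.

We have $\rho_2=1+z^2$, and the coefficients of $P_3$ are
\[
c_0=\tfrac38(1+4z^2+z^4)+\tfrac23(1+z^2),\quad
c_1=\tfrac34z(1+z^2)+\tfrac23z,\quad c_2=\tfrac38z^2.
\]
For $z=0.52$ this gives
\[
\rho_2=1.2704<1.273<3^{2/3}z^{3/4},\qquad
\rho_3<1.829<1.837<3z^{3/4}.
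\]
For $z=0.44$ it gives $\rho_3<1.587<1.62<3z^{3/4}$, and here
$1+z<3^{1/3}$. In all cases, therefore,
\begin{equation}\label{eq:rho}
\rho_r\le z^{3/4}3^{r/3}\qquad\text{for }r=k,\ k+1.
\end{equation}

Cut $\{0,\dots,L-1\}$ into consecutive intervals
$U_0,V_1,U_1,\dots,V_k,U_k$, with $|U_i|=v$ and $|V_i|=\ell-v$. Put
$r(j)=k+1$ on the $U_i$ and $r(j)=k$ on the~$V_i$. For $1\le i\le k$,
give the windows $U_{i-1}\cup V_i$ and $V_i\cup U_i$ the weights
\[
\frac{k+1-i}{k(k+1)}\qquad\text{and}\qquad\frac i{k(k+1)},
\]
respectively. The weights sum to~$1$, and the windows containing $j$ have
total weight $1/r(j)$. By H\"older's inequality, there is a window $J$
with
\[
\Pi\le\frac1d\sum_{a\bmod d}\ \prod_{j\in J}P_{r(j)}(2^ja/d).
\]
Since $d$ is odd, we may translate $J$ so that it starts at~$0$. The
product then becomes a non-negative trigonometric polynomial in $a/d$ of
degree less than $2^{\ell+1}\le4d$. Its average over $a$ is a sum of at
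most seven Fourier coefficients, and so is at most seven times its
integral. This integral is the upper left entry of
$M_k^{\ell-v}M_{k+1}^v$ or of $M_{k+1}^vM_k^{\ell-v}$. By \eqref{eq:rho},
\[
\Pi\ll\rho_k^{\ell-v}\rho_{k+1}^v\le z^{3\ell/4}3^{L/3}.
\]
We insert this in \eqref{eq:orth} and note that $1/z<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m=\lfloor\frac13\log N\rfloor$. The $3^m\ge\frac13N^\vartheta$
integers
\[
\sum_{0\le i<m}2^{i+ma_i},\qquad a_i\in\{0,1,2\},
\]
are distinct and less than~$N$. They are divisible by $2^m-1$ and have
digit sum~$m$, so they are sturdy by Lemma~\ref{lem:mers}.

For the upper bound, let $L=\lfloor\log N\rfloor+1$ and fix a small
$\ep>0$. A sturdy $n\le N$ satisfies (a) or (b) of Theorem~\ref{th:div}
with $s(n)$ in place of~$W(n)$. Lemmas~\ref{lem:hold} and~\ref{lem:mers}
give
\[
S(N)\ll3^{L/3}\bigg(6^{\ep L}+L\sum_{i\le3\ep L}\binom Li\bigg)
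\le3^{L/3}\,2^{O(\ep\log(1/\ep)L)}
\]
for large $N$. Letting $\ep\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The multiples of $2^m-1$ with $m=\lceil\beta\log N\rceil$ give the lower
bound in the first assertion. Conversely, let $n\le N$ and
$W(n)\ge\beta\log N$, and put $L=\lfloor\log N\rfloor+1$. By
Theorem~\ref{th:div}, $n$ has a divisor of size at least
$N^\beta2^{-\ep L-1}$ in a fixed set of at most $2^{\ep L}+L$ integers.
This gives the upper bound.

For the second assertion, note that $O(N^{0.73})$ integers $n\le N$ have
$s(n)\le\frac15\log N$. All other integers in question satisfy
$W(n)\ge(\log N)/(5K)$, and the first assertion applies.
\end{proof}

\end{document}
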